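\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ul}{\underline}
\newcommand{\SP}{\mathsf{SmProj}}
\newcommand{\Sep}{\mathsf{Sep}}
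\newcommand{\isom}{\xrightarrow{\sim}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{center}
\textbf{\Large Category-theoretic Reconstruction of Schemes and Log Schemes}

\vspace{0.1cm}
\textbf{\Large from Categories of Smooth Projective Families}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.4cm}
\begin{quote}\small
\textsc{Abstract.}
Let $S$ be a Noetherian scheme with an ample invertible sheaf. We prove that $S$ is determined by the abstract category of smooth projective $S$-schemes. The same holds for every full subcategory of quasi-projective $S$-schemes that is closed under products and contains the projective spaces: any equivalence between two such categories is base change along a unique isomorphism. We also show that exact functors on smooth projective $S$-schemes correspond bijectively to morphisms into $S$. Finally, we recover a log structure on $S$ that is presented by global sections from the category of projective, log smooth, saturated families.
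\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

All schemes belong to a fixed Grothendieck universe. Given a scheme $S$ and a set $\blacklozenge$ of properties of morphisms, one may form the category $\mathsf{Sch}_{\blacklozenge/S}$ of $S$-schemes with these properties. The reconstruction problem asks for which $\blacklozenge$ this abstract category determines $S$.

For the property ``finite \'etale'' this is the basic question of anabelian geometry, and the answer is negative for many $S$. For ``\'etale'' there are positive results over arithmetic fields, due to Voevodsky \cite{Voe} and to Carlson, Haine and Wolf \cite{CHW}. The theorems that apply to general bases concern much larger categories. Mochizuki \cite{Mzk04} treated the schemes of finite type over a locally Noetherian base; see also Aizenbud and Gal \cite{AG} for the base $\mathbb{Q}$. Van Dobben de Bruyn \cite{vDdB} treated all schemes over an arbitrary base. Yuji \cite{Y1} showed that nilpotents are not needed when the base is locally Noetherian and normal, allowing any combination of ``reduced'', ``quasi-compact'', ``quasi-separated'' and ``separated''. Logarithmic versions were developed in \cite{Mzk04}, \cite{Mzk15}, \cite{HN}, and in Yuji's paper \cite{Y2}, which is our starting point.

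These proofs find local objects inside the category: points, spectra of local rings, infinitesimal thickenings, or the affine line. None of these is available in the category
\[\SP_S\]
of smooth projective $S$-schemes, the natural extension of the category of finite \'etale covers to positive relative dimension. If $S$ is connected, every nonempty object of $\SP_S$ surjects onto $S$. The category is not closed under fiber products, and its only objects affine over $S$ are the finite \'etale ones.

We solve the reconstruction problem for $\SP_S$, and at the same time for every class of quasi-projective schemes that satisfies two formal conditions. A full subcategory of the category of quasi-projective $S$-schemes is called \textbf{admissible} if it is closed under products over $S$ and contains $\P^n_S$ for all $n\geq 0$.

\begin{thmA}[cf.\ Theorem \ref{thm:isom}]\label{A}
Let $S$, $T$ be Noetherian schemes that admit ample invertible sheaves, let $\cC$, $\cD$ be admissible categories of schemes over $S$, $T$, and let $F:\cC\isom\cD$ be an equivalence.
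\begin{enumerate}
\item There is a unique family of isomorphisms of schemes $F(X)\isom X$ that is functorial in $X\in\cC$.
\item There is a unique isomorphism $\sigma:T\isom S$ such that $F$ is isomorphic to base change along $\sigma$.
\end{enumerate}
\end{thmA}

The base may be non-normal, non-reduced, or of mixed characteristic, and $\cC$ and $\cD$ need not be defined by the same properties. The projective, the flat projective, the smooth projective and the smooth Fano $S$-schemes all form admissible categories. So do the geometrically integral projective varieties over any field, and the projective toric varieties with all morphisms between them.

\begin{corA}\label{B}
For $S$, $T$ as above, $\SP_S$ and $\SP_T$ are equivalent if and only if $S\cong T$. The group of isomorphism classes of autoequivalences of $\SP_S$ is isomorphic to $\Aut(S)$. In particular, every autoequivalence of the category of smooth projective schemes over $\Z$ is isomorphic to the identity.
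\end{corA}

In anabelian geometry one also asks whether exact functors between categories of finite \'etale covers come from morphisms. The analogous question for smooth projective families has a complete answer. We call a functor \textbf{exact} if it preserves finite products, the quotients $(\P^1)^n/\fS_n=\P^n$, and those scheme-theoretic equalizers that are empty or lie in the category.

\begin{thmA}[cf.\ Theorem \ref{thm:hom}]\label{C}
Let $S$ be a Noetherian scheme with an ample invertible sheaf and $T$ any Noetherian scheme. Base change gives a bijection
\[\Hom(T,S)\ \isom\ \{\text{exact functors }\SP_S\to\SP_T\}/\cong.\]
\end{thmA}

For example, let $S$ be quasi-projective over a field $k$. Then $S(k)$ is the set of isomorphism classes of exact functors $\SP_S\to\SP_k$ that are left inverse to pull-back. This is the analogue for $\SP_S$ of the section conjecture.

We call an fs log scheme $X$ \textbf{globally presented} if every stalk of $\oM_X$ is the quotient of $\Gamma(X,\oM_X)$ by the sections that vanish in that stalk. Split log points, strictly local fs log schemes, and regular schemes with a simple normal crossings divisor are examples.

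\begin{thmA}[cf.\ Theorem \ref{thm:log}]\label{D}
Let $S$, $T$ be connected, Noetherian, globally presented fs log schemes whose underlying schemes admit ample invertible sheaves. If the categories of projective, log smooth, saturated log schemes over $S$ and over $T$ are equivalent, then $S\cong T$ as log schemes.
\end{thmA}

Theorem \ref{A} becomes false if one omits the ample sheaf or the projective spaces (Remark \ref{rem:sharp}). We do not treat classes that are not closed under products, or objects that are not quasi-projective. Thus our results do not formally contain those of \cite{Mzk04}, \cite{vDdB}, \cite{Y1}, \cite{Y2}.

The plan of controlling a functor by its value on one test object goes back to earlier work; it is carried out for the affine line in \cite{AG}. The analogue of Theorem \ref{A} for the category of affine spaces over a field is studied in universal algebra; see \cite{BL}. Our new ingredient is a characterization of $\P^1$ by the fact that its symmetric powers are homogeneous. The argument is arranged as follows.

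\begin{itemize}
\item Section \ref{sec:cycles} studies product-preserving functors to sets that turn $\P^n$ into the $n$-th symmetric power of $\P^1$. They satisfy a form of the Nullstellensatz.
\item Section \ref{sec:line} shows that a functor to schemes with the same two properties sends $\P^1$ to $\P^1$, unless it collapses a fiber to a point. This is the heart of the paper.
\item Section \ref{sec:exact} extracts a morphism of bases from such a functor and proves Theorem \ref{C}.
\item Section \ref{sec:equiv} shows that every equivalence is such a functor and proves Theorem \ref{A}.
\item Section \ref{sec:log} recovers log structures and proves Theorem \ref{D}.
\end{itemize}

\section*{Notations and Conventions}

\subsection*{Schemes and Log Schemes}
Log schemes are fs, with log structures in the \'etale topology \cite{Kato}. The underlying scheme of $X$ is $\ul X$, its log structure is $\alpha:\cM_X\to\cO_X$, and $\oM_X=\cM_X/\cO_X^\times$. A scheme is regarded as a log scheme with trivial log structure. Readers interested only in schemes may take all log structures in Sections \ref{sec:cycles}--\ref{sec:equiv} to be trivial.

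Saturated morphisms are stable under composition and base change, and passage to underlying schemes commutes with fiber products along them \cite{Tsuji}. Strict morphisms are saturated.

A \textbf{base} is a nonempty Noetherian log scheme $S$ such that $\ul S$ has an ample invertible sheaf. A log scheme over $S$ is quasi-projective (resp.\ projective) if its underlying scheme has an immersion (resp.\ a closed immersion) into some $\P^m_{\ul S}$. For $W$ defined over $\Z$ we put $W_S=W\times S$. If $W$ is a scheme, then $\Hom_S(X,W_S)=\Hom(\ul X,W)$. For a Noetherian scheme $T$, the category of separated $T$-schemes of finite type is $\Sep_T$.

Two morphisms of schemes with the same source and target are \textbf{disjoint} if their equalizer is empty. We often use the following fact.
\begin{itemize}
\item[(E)] In a Noetherian scheme with an ample invertible sheaf, every closed subscheme is the equalizer of two morphisms to some $\P^m$.
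\end{itemize}
To see this, let $\mathcal I$ be its ideal. Choose an invertible sheaf $L$ with finite families $s$ and $a$ of sections that generate $L$ and $\mathcal IL$. The two morphisms are $(s:a)$ and $(s:0)$.

\subsection*{Quotients}
Let a finite group $\Gamma$ act on a scheme $Y$. An invariant morphism $\pi:Y\to Y'$ is a \textbf{quotient} if it is finite and $\cO_{Y'}=(\pi_*\cO_Y)^\Gamma$. Such a morphism is a categorical quotient and remains a quotient after flat base change. Its fibers on geometric points are the orbits, and it is a $\Gamma$-torsor where the action is free \cite[V, \S\S1--2]{SGA1}.

\subsection*{Projective Spaces}
We view $\P^n=\P^n_\Z$ as the space of binary forms of degree $n$ in $x,y$, or equivalently of effective divisors of degree $n$ on $\P^1$. The point $z=z_1/z_0$ of $\P^1$ is the form $z_0x-z_1y$. Thus $0,1,\infty$ are the forms $x$, $x-y$, $y$.

Multiplication of forms gives morphisms $\P^a\times\P^b\to\P^{a+b}$ and
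\[\pi_n:(\P^1)^n\to\P^n.\]
The morphism $\pi_n$ is faithfully flat. By the theorem on symmetric polynomials, it is a quotient by $\fS_n$ over every base scheme. A \textbf{linear embedding} $\P^a\to\P^n$ is a morphism given by a split injection $\Z^{a+1}\to\Z^{n+1}$.

\subsection*{Admissible Categories}
A full subcategory $\cC$ of the category of log schemes over a base $S$ is \textbf{admissible} if its objects are quasi-projective and saturated over $S$, it is closed under products over $S$, and it contains $\P^n_S$ for all $n\geq0$. When all log structures are trivial we speak of an admissible category of schemes.

Products of projective spaces and $\Z$-morphisms between them are regarded as objects and morphisms of $\cC$ by base change. A functor that preserves finite products is understood to preserve the final object.

\section{Effective Cycles}\label{sec:cycles}

Throughout Sections \ref{sec:cycles}--\ref{sec:exact}, $\cC$ is an admissible category over a base $S$. Here we establish the set-theoretic facts that will later be applied to geometric points and to connected components.

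\begin{defi}
A \textbf{cycle functor} is a functor $G$ from $\cC$ to sets that preserves finite products and such that, with $\Omega=G(\P^1)$, each $\pi_n$ induces a bijection $\Omega^n/\fS_n\isom G(\P^n)$.
\end{defi}

Thus $G(\P^n)$ is the set of elements of degree $n$ in the free commutative monoid on $\Omega$. Multiplication of forms induces addition of cycles, which is cancellative.

We denote a morphism and its image under $G$ by the same letter. The sections $0,1,\infty$ give elements $[0],[1],[\infty]$ of $\Omega$, and each element of $\P^n(\Z)$ gives a cycle of degree $n$. A \textbf{$01$-form} is a nonzero form with coefficients in $\{0,1\}$. Let
\[\Sigma\subset\Omega\]
be the union of the supports of the cycles of all $01$-forms.

\begin{lem}\label{lem:null}
Let $G$ be a cycle functor with $[0]\neq[\infty]$. Let $X\in\cC$, let $P$ be a product of projective spaces, and let $f,g:\ul X\to P$ be disjoint. Then $f(\xi)\neq g(\xi)$ for every $\xi\in G(X)$.

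In particular, a finite system of equations between $\Z$-morphisms of products of projective spaces that has a solution in $G$ has a solution in some field.
\end{lem}

\begin{proof}
The closed immersions $\gamma_1=(\id,f,g)$ and $\gamma_2=(\id,g,f)$ of $\ul X$ into $\ul X\times P\times P$ have disjoint images. They are exchanged by the involution $\tau$ that swaps the last two factors.

Choose an ample sheaf $L$ with $\tau^*L\cong L$ such that the ideal of $\gamma_2$, twisted by $L$, is generated by sections $a_0,\dots,a_N$. The sections $b_i=\tau^*a_i$ generate the twisted ideal of $\gamma_1$. Hence the $a_i$ and $b_i$ together generate $L$. They are exactly the coefficients of the form
\[H=x\sum_i a_ix^{2i}y^{2N-2i}+y\sum_i b_ix^{2i}y^{2N-2i},\]
which therefore defines a morphism $\ul X\times P\times P\to\P^{2N+1}$.

The sections $\gamma_1^*a_i$ have no common zero. So $w=\sum_i\gamma_1^*(a_i)x^{2i}y^{2N-2i}$ defines a morphism $\ul X\to\P^{2N}$, and
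\[H\circ\gamma_1=x\cdot w,\qquad H\circ\gamma_2=y\cdot w.\]
If $f(\xi)=g(\xi)$, then $\gamma_1(\xi)=\gamma_2(\xi)$, because $G$ preserves products. This gives $[0]+w(\xi)=[\infty]+w(\xi)$, a contradiction.
\end{proof}

\begin{lem}\label{lem:dich}
Let $G$ be a cycle functor such that $\Omega$ is not a single point. Then $[0]\neq[\infty]$, and $\Sigma$ is infinite.
\end{lem}

\begin{proof}
Suppose that $[0]=[\infty]$. The form
\[t_0\,x^3(z_0x-z_1y)^2+t_1\,y^3x(z_0^2x-z_1^2y)\]
defines a morphism $\P^1\times\P^1\to\P^5$, since its two summands involve different monomials in $x,y$. Evaluate it at $(z,[0])=(z,[\infty])$ for $z\in\Omega$. With $\varphi$ the squaring map, we obtain
\[3[0]+2z=3[\infty]+[0]+\varphi(z).\]
Hence $2z=[0]+\varphi(z)$, and $z=[0]$. So $\Omega$ is a point, contrary to assumption.

Two distinct $01$-forms of degree $n$ are not proportional modulo any prime, so they are disjoint sections of $\P^n$. By Lemma \ref{lem:null} we get $2^{n+1}-1$ distinct cycles of degree $n$ supported on $\Sigma$. If $\Sigma$ were finite, there would be at most $(n+1)^{|\Sigma|}$ such cycles, which is too few for large $n$.
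\end{proof}

An endomorphism $\varphi$ of $\P^1_\Z$ of degree $d\geq1$ is finite and flat. Pull-back of divisors gives a morphism $\varphi^*:\P^1\to\P^d$.

\begin{lem}\label{lem:phi}
Let $G$ be a cycle functor and $w\in\Omega$. The fiber of $\varphi:\Omega\to\Omega$ over $w$ is the support of the cycle $\varphi^*(w)$. In particular, $\varphi$ is surjective on $\Omega$.
\end{lem}

\begin{proof}
Let $\varphi_*:\P^d\to\P^d$ be the $d$-th symmetric power of $\varphi$. There are identities of $\Z$-morphisms
\[\varphi_*\varphi^*(w)=d\cdot w,\qquad \varphi^*\varphi(z)=z+\psi(z),\]
where $\psi:\P^1\to\P^{d-1}$ gives the residual divisor. Applying $G$ to them gives the two inclusions.
\end{proof}

\section{The Projective Line}\label{sec:line}

We now pass to functors with values in schemes. Our goal is Proposition \ref{prop:line}.

\begin{defi}
Let $T$ be a Noetherian scheme and $\Phi:\cC\to\Sep_T$ a functor. Put
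\[Z=\Phi(\P^1),\qquad Z_n=\Phi(\P^n).\]
We call $\Phi$ \textbf{symmetric} if it preserves finite products and each $\Phi(\pi_n):Z^n\to Z_n$ is a quotient by $\fS_n$. We call $\Phi$ \textbf{nondegenerate} if no geometric fiber of $Z\to T$ consists of a single point.
\end{defi}

Both conditions are stable under flat base change to a Noetherian scheme. If $\Phi$ is symmetric, then the points of $\Phi(X)$ over a fixed geometric point of $T$ form a cycle functor.

In Lemmas \ref{lem:tangent}--\ref{lem:rational} we assume that $\Phi$ is symmetric and nondegenerate and that $T=\Spec\Lambda$, where $(\Lambda,\fm)$ is a complete Noetherian local ring with algebraically closed residue field $k$. We apply Section \ref{sec:cycles} to $G(X)=\Phi(X)(k)$. Thus $\Omega=Z(k)$, the points $[0]$ and $[\infty]$ are distinct, and $\Sigma$ is infinite.

\begin{lem}\label{lem:tangent}
The closed fiber $Z_k$ is connected and has no isolated point. It is smooth of dimension one at $[0]$.
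\end{lem}

\begin{proof}
The functor $X\mapsto\pi_0(\Phi(X)_k)$ preserves finite products. It is a cycle functor, because $Z_k^n\to(Z_n)_k$ is a closed surjection whose fibers are orbits. Its values are finite sets, so $Z_k$ is connected by Lemma \ref{lem:dich}. Being infinite, $Z_k$ has no isolated point.

Let $r$ be the dimension of the cotangent space of $Z_k$ at $[0]$. It remains to show that $r\leq1$.

Let $\lambda:\P^1\to\P^2$ be multiplication by $x$, and let $J$ be the kernel of $\cO_{Z_2}\to\Phi(\lambda)_*\cO_Z$. Let $g\in\GL_3(\Z)$ exchange the monomials $x^2$ and $xy$ and fix $y^2$. Then $g\lambda=\lambda\tau$, where $\tau$ exchanges $x$ and $y$. So $\Phi(g)$ preserves $J$ and carries $2[0]$ to $[0]+[\infty]$. Therefore $J$ needs the same number of generators at these two points. We compute this number at each.

The quotient $Z\times Z\to Z_2$ is an $\fS_2$-torsor away from the diagonal. Near $([\infty],[0])$, the base change of $\Phi(\lambda)$ is the closed immersion of $Z\times0$, where $0$ denotes the section $\Phi(0)$. Hence $J$ needs exactly $r$ generators at $[0]+[\infty]$.

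Next let $\Spec R$ be an affine neighborhood of $[0]$. It contains the section $0$, so $R=\Lambda\oplus I$, where $I$ is the ideal of that section. The space $\omega=I\otimes_Rk$ has dimension $r$. On the neighborhood $\Spec(R\otimes_\Lambda R)^{\fS_2}$ of $2[0]$, the ideal $J$ consists of the invariants that lie in $R\otimes I$. Thus
\[J=(I\otimes_\Lambda I)^{\fS_2}.\]
The natural map $J\to\omega\otimes_k\omega$ factors through the fiber of $J$ at $2[0]$. Its image contains $v\otimes v$ for every $v\in\omega$, and these tensors span a space of dimension $r(r+1)/2$ in every characteristic. Hence $r(r+1)/2\leq r$, and so $r\leq1$.
\end{proof}

Let $C$ be the unique irreducible component of $Z_k$ through $[0]$. It is a curve. Let $C^{(n)}\subset(Z_n)_k$ be the image of $C^n$. Every component of $(Z_n)_k$ is the image of a product of components of $Z_k$. Hence $C^{(n)}$ is a component, and it is the only one through $n[0]$.

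\begin{lem}\label{lem:comp}
The curve $C$ contains $[1]$ and $\Sigma$. The action of $\GL_3(\Z)$ on $Z_2$ preserves $C^{(2)}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:phi}, the map $\varphi(z)=z^2-z$ induces a surjective endomorphism of $Z_k$. So every component is dominated by a component. There are finitely many components, so taking the closure of the image permutes them. Since $\varphi[0]=\varphi[1]=[0]$, this permutation sends both $C$ and any component through $[1]$ to $C$. Hence $[1]\in C$.

Let $a\neq x^n$ be a $01$-form of degree $n$. There is a linear embedding $\P^1\to\P^n$ with $0\mapsto x^n$ and $1\mapsto a$. It carries $C$ to an irreducible set through $n[0]$, hence into $C^{(n)}$. So the cycle of every $01$-form of degree $n$ lies on $C^{(n)}$, and $\Sigma\subset C$.

Let $g\in\GL_3(\Z)$ be a permutation matrix or an elementary matrix with off-diagonal entry $1$. Then $g(x^2)$ is a $01$-form, so its cycle lies on $C^{(2)}$. The only component through that cycle is $g(C^{(2)})$. Hence $g(C^{(2)})=C^{(2)}$. Such matrices generate $\GL_3(\Z)$.
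\end{proof}

\begin{lem}\label{lem:flat}
The morphism $Z\to T$ is smooth at $[0]$.
\end{lem}

\begin{proof}
Choose a function $t$ near $[0]$ that is a uniformizer of $Z_k$ at $[0]$. It defines an unramified morphism from a neighborhood $U$ of $[0]$ to $\A^1_\Lambda$. After shrinking, this factors as a closed immersion $U\to Y$ followed by an \'etale morphism $Y\to\A^1_\Lambda$ \cite[IV, 18.4.7]{EGA}. We may assume that $Y$ is affine and that $Y_k=U_k$ is a dense open subset of $C$. We show that the ideal of $U$ in $\cO_{Y,[0]}$ is zero.

Suppose that it contains some $a\neq0$. The coefficients of $a$ in $\widehat\cO_{Y,[0]}=\Lambda[[t]]$ generate a nonzero ideal $\mathfrak b\subset\Lambda$. Let $\beta_1,\dots,\beta_m$ be a minimal system of generators of $\mathfrak b$. Completion is faithfully flat, so after shrinking $Y$ we may write
\[a=\beta_1a_1+\dots+\beta_ma_m,\qquad a_i\in\Gamma(Y,\cO_Y),\]
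and assume that $a$ vanishes on $U$. The restrictions of the $a_i$ to $Y_k$ are linearly independent over $k$. Otherwise all coefficients of $a$ would lie in one proper subspace of $\mathfrak b/\fm\mathfrak b$.

By Lemma \ref{lem:comp}, the set $\Sigma\cap Y_k$ is infinite, hence dense in $Y_k$. So there are distinct points $z_1,\dots,z_m\in\Sigma\cap Y_k$ with $\det(a_i(z_j))\neq0$. A suitable product of $01$-forms gives an element $c\in\P^n(\Z)$ whose cycle $\bar c$ contains $z_1+\dots+z_m$.

Consider a point of $Z^n$ above $\bar c$. After reordering, its first $m$ coordinates are $z_1,\dots,z_m$. In its local ring we have
\[\sum_i\beta_i\,\mathrm{pr}_j^*(a_i)=0\qquad(1\leq j\leq m),\]
and the matrix of this system is invertible. So $\beta_1=0$ in that local ring. This holds at every point above $\bar c$. Since $Z^n\to Z_n$ is finite and injective on functions, $\beta_1=0$ in $\cO_{Z_n,\bar c}$. But the section $\Phi(c)$ gives a $\Lambda$-algebra homomorphism $\cO_{Z_n,\bar c}\to\Lambda$. Hence $\beta_1=0$ in $\Lambda$, a contradiction.
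\end{proof}

\begin{lem}\label{lem:smooth}
We have $Z_k=C$, and $Z\to T$ is smooth at every point of $Z_k$.
\end{lem}

\begin{proof}
Call a $k$-point of $Z_n$ \emph{good} if $Z_n\to T$ is smooth of relative dimension $n$ there. This is an open condition. We claim that $z+w$ is good if and only if $z$ and $w$ are good.

The symmetric square of a smooth relative curve is smooth of relative dimension two, which gives one direction. Conversely, let $z+w$ be good with $z\neq w$. Then $Z\times Z$ is smooth of relative dimension two at $(z,w)$, so it has a section through this point. This section makes the local rings of $Z$ at $z$ and $w$ retracts of the local ring of $Z\times Z$. Hence $Z\to T$ is smooth at $z$ and $w$. The two relative dimensions are positive and add up to two, so $z$ and $w$ are good. Finally, if $2z$ is good, then so is $z+w$ for some $w\neq z$, because $z$ is not isolated. This proves the claim.

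Let $B$ be the set of points of $C(k)$ that are not good. It is finite by Lemma \ref{lem:flat}. By the claim, the points of $C^{(2)}$ that are not good form the union of the irreducible curves $b+C$ for $b\in B$. By Lemma \ref{lem:comp}, $\GL_3(\Z)$ permutes these curves.

Suppose that $b\in B$. For each $g\in\GL_3(\Z)$ there are then $b_g,w_g,w'_g\in\Omega$ with
\[g(b+[0])=b_g+w_g,\qquad g(b+[1])=b_g+w'_g.\]
Let $g$ run through any finite set. By Lemma \ref{lem:null}, these equations have a solution in some field. So over that field there are nonzero linear forms $\ell$ and $\ell_g$ such that $g$ maps the plane of quadratic forms divisible by $\ell$ onto the plane of those divisible by $\ell_g$.

A plane of this kind is the kernel of a functional $(\xi_0,\xi_1,\xi_2)=(p^2,pq,q^2)$. We thus obtain a nonzero functional $\xi$ all of whose transforms under the chosen finite set satisfy $\xi_0\xi_2=\xi_1^2$. Choose the set so that it acts on $\xi$ by the permutations of the coordinates, and by these permutations followed by $\xi_2\mapsto\xi_2+\xi_0$. Subtracting the resulting equations in pairs gives $\xi_i^2=0$ for all $i$, a contradiction.

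So $B$ is empty. In particular $C$ meets no other component of $Z_k$, and $Z_k=C$ by connectedness.
\end{proof}

\begin{lem}\label{lem:rational}
The curve $C$ is isomorphic to $\P^1_k$.
\end{lem}

\begin{proof}
Let $\varphi_d(z)=z^d$. If $\varphi_d$ is injective on $\Omega$, then $x^d-y^d$ and $(x-y)^d$ have the same cycle, by Lemma \ref{lem:phi}. For $d=2$ these forms are proportional only in characteristic $2$, and for $d=3$ only in characteristic $3$. By Lemma \ref{lem:null}, one of $\varphi_2,\varphi_3$ is not injective on $\Omega$. Call it $\varphi$.

The map $\varphi$ is surjective on $C$, so it extends to a finite endomorphism $\bar\varphi$ of the smooth compactification $\bar C$. Its separable degree $e$ is at least $2$. The finite set $\partial=\bar C\setminus C$ contains $\bar\varphi^{-1}(\partial)$. Since $\bar\varphi$ is surjective, $\bar\varphi^{-1}(\partial)=\partial$, and each point of $\partial$ has exactly one preimage. By Lemma \ref{lem:phi}, the same is true of $[0]$ and $[\infty]$.

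Let $\gamma$ be the genus of $\bar C$. The Riemann--Hurwitz formula for the separable part of $\bar\varphi$ gives
\[2\gamma-2\ \geq\ e(2\gamma-2)+(e-1)(2+|\partial|).\]
Thus $(e-1)(2\gamma+|\partial|)\leq0$, so $\gamma=0$ and $\partial$ is empty.
\end{proof}

\begin{prop}\label{prop:line}
Let $T$ be a Noetherian scheme and $\Phi:\cC\to\Sep_T$ a symmetric, nondegenerate functor. There is a unique $T$-isomorphism $Z\isom\P^1_T$ that takes $\Phi(0),\Phi(1),\Phi(\infty)$ to $0,1,\infty$.
\end{prop}

\begin{proof}
Each local ring of $T$ has a flat local homomorphism to a ring $\Lambda$ as above \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. By Lemmas \ref{lem:smooth} and \ref{lem:rational} and flat descent, $Z\to T$ is smooth with geometric fibers $\P^1$. It is separated and has a section, so it is proper \cite[IV, 15.7.10]{EGA}. The three sections are pairwise disjoint by Lemma \ref{lem:null}. A smooth proper curve of genus zero with three disjoint sections is uniquely isomorphic to $(\P^1_T;0,1,\infty)$.
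\end{proof}

\section{Exact Functors}\label{sec:exact}

Let $\Phi:\cC\to\Sep_T$ be symmetric and nondegenerate. We show that $\Phi$ determines a morphism $T\to\ul S$.

Proposition \ref{prop:line} identifies $\Phi(\P^1)$ with $\P^1_T$. By taking quotients and products, we identify $\Phi(P)$ with $P_T$ for every product $P$ of projective spaces.

\begin{lem}\label{lem:fixed}
For every $\Z$-morphism $f$ between products of projective spaces, $\Phi(f)=f_T$.
\end{lem}

\begin{proof}
Call $f$ \emph{fixed} if $\Phi(f)=f_T$. Composites and tuples of fixed morphisms are fixed. If $i$ is a fixed closed immersion and $if$ is fixed, then $f$ is fixed. The projections, the $\pi_n$, and the sections $x$, $y$, $x-y$ are fixed by construction. Multiplication of forms is fixed, because $\pi_a\times\pi_b$ is faithfully flat.

\emph{Automorphisms.} Let $n\geq2$. The forms of degree $n$ have the basis
\[e_i=x^{n-i-1}y^i(x-y)\quad(0\leq i<n),\qquad e_n=y^n.\]
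The sections $e_i$ and $e_j+\dots+e_n=x^{n-j}y^j$ are fixed. An automorphism of $\P^n_T$ over $T$ is determined by its values on the frame $e_0,\dots,e_n,\sum e_i$. So $g\in\GL_{n+1}(\Z)$ is fixed whenever it takes this frame to fixed sections. We use this three times.

First, the permutations of the $e_i$ are fixed. Hence every nonempty sum of distinct $e_i$ is fixed. Second, the substitution $e_0\mapsto-e_0$, $e_2\mapsto e_0+e_2$ takes the frame to such sums, up to sign. So it is fixed, and therefore so is the image $e_1-e_0$ of $e_0+e_1$. Third, the substitution $e_1\mapsto e_1-e_0$ now takes the frame to fixed sections, so it is fixed. Together with the permutations it generates $\GL_{n+1}(\Z)$.

\emph{Linear, Segre and Veronese embeddings.} A linear embedding $\P^a\to\P^n$ is multiplication by $x^{n-a}$ followed by an automorphism. So it is fixed if $n\geq2$. The case $n\leq1$ follows by composing with a linear embedding into $\P^2$.

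The Segre embedding of $\P^a\times\P^b$ is
\[\mathrm{Seg}(u,v)=u(x,y)\cdot v(x^{a+1},y^{a+1}).\]
It is built from a linear embedding and a multiplication, so it is fixed.

For a product $P$ of projective spaces and a multidegree $d$, let $\nu_d:P\to\P^N$ be given by all monomials of multidegree $d$. An iterated Segre embedding of the projections of $P$ lists the same monomials with repetitions. It is therefore $\nu_d$ followed by a linear embedding. So $\nu_d$ is fixed.

\emph{The general case.} A morphism $f:P\to\P^m$ is given by forms of some multidegree $d$ with no common zero. If all entries of $d'$ are large, the ideal of these forms contains every monomial of multidegree $d+d'$. The coordinates of $\mathrm{Seg}(f,\nu_{d'})$ then span the forms of multidegree $d+d'$ over $\Z$. So $\mathrm{Seg}(f,\nu_{d'})$ is $\nu_{d+d'}$ followed by a linear embedding, and it is fixed. Hence $(f,\nu_{d'})$ and $f$ are fixed.
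\end{proof}

Let $X\in\cC$. A morphism $f:\ul X\to P$ to a product of projective spaces is the same as a morphism $X\to P_S$ in $\cC$. Applying $\Phi$ and projecting from $P_T$ gives
\[f^\Phi:\Phi(X)\to P.\]
This construction respects tuples. By Lemma \ref{lem:fixed}, $(uf)^\Phi=uf^\Phi$ for every $\Z$-morphism $u:P\to P'$.

\begin{prop}\label{prop:theta}
There is a unique family of morphisms of schemes $\theta_X:\Phi(X)\to\ul X$, functorial in $X\in\cC$, such that the square formed by $\theta_{\P^1_S}$ and $\theta_S$ is cartesian. It satisfies $f\circ\theta_X=f^\Phi$ for every $f:\ul X\to\P^n$.
\end{prop}

\begin{proof}
We first show that if $f:\ul X\to P$ factors through a locally closed subscheme $W\subset P$, then so does $f^\Phi$. If $W$ is closed, write it as the equalizer of $u,v$, using (E). Then $uf=vf$, so $uf^\Phi=vf^\Phi$. If $W$ is open, write its reduced complement as the equalizer of $u,v$. Then $uf$ and $vf$ are disjoint. Lemma \ref{lem:null}, applied at every geometric point of $T$, shows that $uf^\Phi$ and $vf^\Phi$ are disjoint. The general case combines these two.

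By Noetherian approximation, $\ul X$ is a cofiltered limit, with affine transition maps, of quasi-projective $\Z$-schemes $X_i\subset\P^{n_i}$. Every morphism $\ul X\to\P^n$ factors through some $X_i$ \cite[Tags 01ZA, 09MT, 01ZC]{Stacks}. In particular, a morphism into $\ul X$ is determined by its composites with the morphisms $\ul X\to\P^n$.

Let $f_i:\ul X\to X_i$ be the projection. By the first paragraph, $f_i^\Phi$ factors through a morphism $\theta_i:\Phi(X)\to X_i$. For $h:X_i\to\P^n$, the pair $(f_i,hf_i)$ factors through the graph of $h$, which is locally closed in $\P^{n_i}\times\P^n$. Hence
\[(hf_i)^\Phi=h\theta_i.\]
Taking for $h$ a transition map shows that the $\theta_i$ are compatible. They define $\theta_X$, and $f\theta_X=f^\Phi$ for all $f$.

For $u:X\to X'$ in $\cC$ and $f:\ul X'\to\P^n$ we have
\[fu\theta_X=(fu)^\Phi=f^\Phi\Phi(u)=f\theta_{X'}\Phi(u).\]
So the family is functorial. Taking for $f$ the projection $\P^1_{\ul S}\to\P^1$ shows that the square is cartesian.

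Let $\theta'$ be another such family. It induces an isomorphism $\Phi(\P^1)\isom\P^1_T$ that respects $0,1,\infty$. This must be the isomorphism of Proposition \ref{prop:line}. By functoriality with respect to the projections and $\pi_n$, the family $\theta'$ induces our identification of $\Phi(\P^n)$ with $\P^n_T$. By functoriality again, $f\theta'_X=f^\Phi$ for all $f$. So $\theta'=\theta$.
\end{proof}

\begin{defi}
Let $\cC$ be an admissible category of schemes. A functor $\Phi:\cC\to\Sep_T$ is \textbf{exact} if it is symmetric and the following holds for every pair of morphisms $f,g:X\to Y$ in $\cC$, with scheme-theoretic equalizer $E$. If $E$ is empty, then $\Phi(f)$ and $\Phi(g)$ are disjoint. If $E$ is isomorphic to an object of $\cC$, then $\Phi$ preserves this equalizer.
\end{defi}

\begin{thm}\label{thm:hom}
Let $S$ be a Noetherian scheme with an ample invertible sheaf, $\cC$ an admissible category of projective $S$-schemes, and $T$ a Noetherian scheme. Every exact functor $\Phi:\cC\to\Sep_T$ is isomorphic to base change $\sigma^*$ along a unique morphism $\sigma:T\to S$. The isomorphism is also unique.
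\end{thm}

\begin{proof}
The sections $\Phi(0)$ and $\Phi(\infty)$ are disjoint, so $\Phi$ is nondegenerate. Put $\sigma=\theta_S$. The $\theta_X$ define a natural transformation $\Phi\to\sigma^*$, which is an isomorphism on each $\P^n_S$. By (E), each $X\in\cC$ is the equalizer of two morphisms $\P^n_S\to\P^m_S$. Both functors preserve this equalizer, so $\Phi(X)\to\sigma^*X$ is an isomorphism.

Any isomorphism $\Phi\isom\sigma'^*$, followed by the projections $\sigma'^*X\to X$, gives a family as in Proposition \ref{prop:theta}. Both uniqueness statements follow.
\end{proof}

Base change functors are exact, so Theorem \ref{C} follows.

\begin{rem}
Neither the condition on quotients nor the condition on equalizers can be dropped. On $\SP_S$, the functor $X\mapsto X\times_SX$ preserves products and equalizers. The functor that sends $X$ to its Stein factorization over $S$ is symmetric. Neither is a base change.
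\end{rem}

\section{Equivalences}\label{sec:equiv}

Let $\cC$, $\cD$ be admissible categories over bases $S$, $T$, and let $F:\cC\to\cD$ be an equivalence with quasi-inverse $F^{-1}$. Write $\ul F:\cC\to\Sep_{\ul T}$ for the functor $X\mapsto\ul{F(X)}$.

An equivalence preserves categorical quotients. The difficulty is that a quotient formed in $\cD$ need not a priori be a quotient of schemes.

\begin{lem}\label{lem:test}
Let $h:Y\to X$ be a morphism of quasi-projective $\ul T$-schemes. Assume that
\[\Hom(X\times\P^1,\P^m)\to\Hom(Y\times\P^1,\P^m)\]
is bijective for all $m$. Then $h$ is an isomorphism.
\end{lem}

\begin{proof}
An immersion $Y\times\P^1\to\P^m_{\ul T}$ factors through $h\times\id$, so $h$ is an immersion. By injectivity and (E), the schematic image of $h$ is $X$. Thus $Y$ is a schematically dense open subscheme of $X$.

Let $\mathcal I$ be the ideal of the reduced complement of $Y$, and let $\mathcal K$ be the ideal of $V(\mathcal I)\times0$ in $X\times\P^1$. Choose sections $a_0,\dots,a_m$ that generate a twist of $\mathcal K$. They define a morphism $Y\times\P^1\to\P^m$. It extends to a morphism $(b_0:\dots:b_m)$ on $X\times\P^1$, and $a_ib_j=a_jb_i$ by density. Locally some $b_j$ is a unit, so $\mathcal K$ is locally principal.

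Suppose that $p\in X\setminus Y$. At $(p,0)$ we have $\mathcal K=(\mathcal I,t)$, where $t$ is the coordinate on $\P^1$. This is a proper principal ideal, and $t$ is not in the square of the maximal ideal. So $\mathcal K=(t)$ there. Setting $t=0$ gives $\mathcal I_p=0$, which contradicts the density of $Y$.
\end{proof}

\begin{prop}\label{prop:sym}
The functor $\ul F$ is symmetric.
\end{prop}

\begin{proof}
The equivalence $F$ preserves finite products. So does $\ul F$, because $\cD$ is closed under products and its objects are saturated over $T$.

As before put $Z_n=\ul F(\P^n)$ and $Z=Z_1$. Since $Z^n$ is quasi-projective, the quotient $Y=Z^n/\fS_n$ exists and is of finite type over $\ul T$ \cite[V, \S1]{SGA1}. The norm of an ample sheaf on $Z^n$ is ample on $Y$ \cite[Tag 0BD0]{Stacks}, so $Y$ is quasi-projective. We show that the induced morphism $h:Y\to Z_n$ is an isomorphism.

Put $Q^m=F^{-1}(\P^m_T)$. The morphism
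\[\pi:(\P^1)^n\times Q^1\to\P^n\times Q^1\]
is a quotient on underlying schemes. It is also a categorical quotient of log schemes. Indeed, $\pi$ is strict and its geometric fibers are orbits. So the invariants in $\pi_*\cO^\times$ and $\pi_*\oM$ are the sheaves $\cO^\times$ and $\oM$ of the target, and the same follows for $\cM$.

Thus every invariant morphism $(\P^1)^n\times Q^1\to Q^m$ in $\cC$ factors uniquely through $\pi$. Applying $F$, we see that every invariant morphism $Z^n\times\P^1\to\P^m$ factors uniquely through $Z_n\times\P^1$. It also factors uniquely through $Y\times\P^1$, by flat base change. Lemma \ref{lem:test} now applies to $h$.
\end{proof}

For any log scheme $Y$, the projection $p:Y\times\P^1\to Y$ satisfies
\begin{equation}\label{eq:push}
p_*\cM_{Y\times\P^1}=\cM_Y,
\end{equation}
because the same holds for $\cO^\times$ and $\oM$.

\begin{lem}\label{lem:nondeg}
The functor $\ul F$ is nondegenerate in each of the following cases:
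\begin{enumerate}
\item all log structures are trivial;
\item $T$ is connected, and the objects of $\cC$ are log smooth over $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the geometric fiber of $Z$ over $t\in T$ is a single point. By Proposition \ref{prop:sym}, the same holds for every $Z_N$. Put $Q=F^{-1}(\P^1_T)$, and choose $\iota:Q\to\P^N_S$ whose underlying morphism is an immersion. Then $F(\iota):\P^1_T\to F(\P^N_S)$ contracts the fiber over $t$.

Let $T_0$ be the connected component of $T$ containing $t$, and choose an immersion $Z_N\to\P^m_{\ul T}$. The pull-back of $\cO(1)$ to $\P^1_{T_0}$ has degree zero on the fibers, so it comes from $T_0$, as do its sections. Hence, over $T_0$, the underlying morphism of $F(\iota)$ factors through $T_0$. By \eqref{eq:push}, so does $F(\iota)$ itself.

Let $c$ be the endomorphism of $\P^1_T$ that is the constant $0$ over $T_0$ and the identity elsewhere. Then $F(\iota)\circ c=F(\iota)$. So $F^{-1}(c)$ is the identity on $\ul Q$.

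In case (i) this gives $c=\id$, which is absurd. In case (ii), $F^{-1}(c)$ factors through $S$, so $\ul Q\to\ul S$ is an isomorphism. By Lemma \ref{lem:app}, $Q\to S$ is then an isomorphism. So $\P^1_T\cong T$ over $T$, which is again absurd.
\end{proof}

\begin{prop}\label{prop:under}
Assume that $F(\P^1_S)\cong\P^1_T$ in $\cD$. Then there is a unique family of isomorphisms $\ul{F(X)}\isom\ul X$ that is functorial in $X\in\cC$.
\end{prop}

\begin{proof}
Both $\ul F$ and $\ul{F^{-1}}$ are symmetric, and they are nondegenerate by assumption. Proposition \ref{prop:theta} gives families $\theta$ and $\theta'$ for them. Consider the composites
\[\ul X\cong\ul{F^{-1}F(X)}\xrightarrow{\ \theta'\ }\ul{F(X)}\xrightarrow{\ \theta\ }\ul X.\]
They are functorial. Since $F(\P^1_S)\cong\P^1_T$, their square for $\P^1_S\to S$ is a composite of cartesian squares. Apply the uniqueness in Proposition \ref{prop:theta} to the functor $X\mapsto\ul X$. It shows that these composites are identities. The same holds in the other order, so each $\theta_X$ is an isomorphism.

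Any functorial family of isomorphisms satisfies the cartesian condition, so it equals $\theta$.
\end{proof}

\begin{thm}\label{thm:isom}
Assume that $\cC$ and $\cD$ are admissible categories of schemes. Then there is a unique functorial family of isomorphisms of schemes $F(X)\isom X$, and $F\cong\sigma^*$ for a unique isomorphism $\sigma:T\isom S$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:sym}, Lemma \ref{lem:nondeg} and Proposition \ref{prop:line}, we have $F(\P^1_S)\cong\P^1_T$. Proposition \ref{prop:under} gives the family $\theta$ and its uniqueness. It identifies $F$ with $\sigma^*$ for $\sigma=\theta_S$. Conversely, an isomorphism $F\cong\sigma'^*$ gives such a family with value $\sigma'$ on $S$. So $\sigma'=\sigma$.
\end{proof}

This is Theorem \ref{A}. Corollary \ref{B} is the case $\cC=\SP_S$, $\cD=\SP_T$.

\begin{rem}\label{rem:sharp}
The categories of finite \'etale covers of $\P^1_{\mathbb C}$ and of $\Spec\mathbb C$ are closed under products and are equivalent. So the requirement to contain the projective spaces cannot be omitted.

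Let $S$ be a proper normal complex surface with trivial Picard group \cite{Schroer}. Then every $S$-morphism between products of projective spaces over $S$ is defined over $\mathbb C$. So the categories of such products over $S$ and over $\mathbb C$ are equivalent, and the ample sheaf cannot be omitted.
\end{rem}

\section{Log Structures}\label{sec:log}

We use the description of log structures by line bundles with sections, which is due to Deligne and Faltings; see \cite[Complement 1]{Kato} and \cite{BV}. In \cite[Section 5]{Y2} the log structure is tested by the log affine line. We use certain blow-ups of projective spaces instead.

\begin{defi}
Let $X$ be a log scheme, $L$ an invertible sheaf on $\ul X$, and $s\in\Gamma(L)$. A \textbf{lift} of $(L,s)$ is an $\cO_X^\times$-equivariant map $\lambda$ from the sheaf of local generators of $L^{-1}$ to $\cM_X$ such that $\alpha(\lambda(e))=\langle e,s\rangle$. We write $\mathrm{Lift}_X(L,s)$ for the set of lifts. Lifts can be pulled back and multiplied.
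\end{defi}

The preimage in $\cM_X$ of $m\in\Gamma(X,\oM_X)$ is an $\cO_X^\times$-torsor. It defines a triple $(L_m,s_m,\lambda_m)$. Every triple $(L,s,\lambda)$ is uniquely isomorphic to exactly one of these. Together the torsors form the prelog structure
\[\widetilde\cM_X=\cM_X\times_{\oM_X}\Gamma(X,\oM_X),\]
where the last factor is a constant sheaf. Comparing stalks shows that $X$ is globally presented if and only if $\cM_X$ is the log structure associated with $\widetilde\cM_X$.

\begin{defi}
For $a,b\geq1$, let $V^{a,b}$ be the blow-up of $\P^{a+b+1}_\Z$ along a coordinate subspace $\P^a$, with the log structure of the exceptional divisor $D$. An admissible category over $S$ is \textbf{log admissible} if its objects are log smooth over $S$ and it contains every $V^{a,b}_S$.
\end{defi}

The projective, log smooth, saturated log schemes over a base form a log admissible category.

A morphism $X\to V^{a,b}$ is given by invertible sheaves $L,N$, sections
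\[s\in\Gamma(L),\qquad u_0,\dots,u_b\in\Gamma(N),\qquad v_0,\dots,v_a\in\Gamma(L\otimes N),\]
and a lift of $(L,s)$. Here the $u_i$ must have no common zero, and neither may $s,v_0,\dots,v_a$. The map to $\P^{a+b+1}$ is $(su:v)$, and $(L,s)$ is the pull-back of the divisor $D$.

In the rest of this section, $S$ and $T$ are connected bases, $\cC$ and $\cD$ are log admissible, and $F:\cC\to\cD$ is an equivalence.

\begin{lem}\label{lem:tests}
We have $F(\P^1_S)\cong\P^1_T$. Identify $\ul{F(X)}$ with $\ul X$ by Proposition \ref{prop:under}. Then, for $W=\P^n$ or $V^{a,b}$, the identity of underlying schemes lifts to a unique isomorphism $F(W_S)\cong W_T$ over $T$.
\end{lem}

\begin{proof}
We begin with an observation. Let $Y\in\cD$ have smooth underlying morphism with geometrically irreducible fibers, and let $E\subset\ul Y$ be the divisor of Lemma \ref{lem:app}. If an endomorphism $f$ of $Y$ is dominant on each fiber, then
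\begin{equation}\label{eq:E}
f^{-1}(E)\subset E\quad\text{as sets}.
\end{equation}
Indeed, suppose that $f(p)\in E$, and pull back a local equation of a branch of $E$ at $f(p)$. The result comes from $\cM_Y$, vanishes at $p$, and is nonzero on the fiber. So $p\in E$ by Lemma \ref{lem:app} (ii).

Suppose moreover that the fibers are toric and that the $n$-th power maps lift to $Y$. Then $E$ misses the torus. For if a geometric fiber of $E$ contained a point of the torus, it would contain all $n^j$-th roots of that point. These are Zariski dense when $n>1$ is prime to the characteristic.

By Proposition \ref{prop:sym} and Lemma \ref{lem:nondeg}, Sections \ref{sec:line} and \ref{sec:exact} apply to $\ul F$. So $F(\P^1_S)$ has underlying scheme $\P^1_{\ul T}$. By Lemma \ref{lem:fixed}, every endomorphism of $\P^1_\Z$ lifts to it. Its divisor $E$ is therefore contained in $\{0,\infty\}$ and stable under $\GL_2(\Z)$. So $E$ is empty, and $F(\P^1_S)\cong\P^1_T$.

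Make the identification of Proposition \ref{prop:under}. Both $F(\P^n_S)$ and $\P^n_T$ represent $Y\mapsto\Hom(\ul Y,\P^n)$ on $\cD$. This settles the case $W=\P^n$.

Let $V=V^{a,b}$, and let $E$ be the divisor of $F(V_S)$. The power maps are endomorphisms of $V$, so $E$ lies in the zero set of $s\prod u_i\prod v_j$. The automorphisms $u_i\mapsto u_i+u_{i'}$ and $v_j\mapsto v_j+v_{j'}$ of $V$ move the divisors $u_i=0$ and $v_j=0$ to divisors that meet the torus. By \eqref{eq:E}, each geometric fiber of $E$ is therefore empty or equal to that of $D$. Since $E$ is flat and proper over the connected scheme $\ul T$, the same alternative holds on all fibers.

In the second case $\cO(E-D)$ is trivial on the fibers, so it is trivial locally on $\ul T$. Over any ring, the only sections of $\cO(D)$ are the scalar multiples of $s$. Hence $E=D$.

Thus $F(V_S)$ is either strict over $T$ or equal to $V_T$. In both cases there is a morphism $V_T\to F(V_S)$ over the identity of underlying schemes. It gives a morphism $F^{-1}(V_T)\to V_S$ over the identity. By symmetry, $F^{-1}(V_T)$ is either strict over $S$ or equal to $V_S$. It is not strict, because then $(\cO(D),s)$ would have no lift, by Lemma \ref{lem:app} (ii). So $F(V_S)\cong V_T$. The same part of that lemma gives uniqueness.
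\end{proof}

\begin{prop}\label{prop:lifts}
There are isomorphisms of prelog structures $\widetilde\cM_X\isom\widetilde\cM_{F(X)}$ on $\ul X$, functorial in $X\in\cC$.
\end{prop}

\begin{proof}
Let $(L,s)$ be a pair on $\ul X$. A \emph{presentation} is a triple $p=(N,u,v)$, where $u$ and $v$ are families of at least two sections that generate $N$ and $L\otimes N$. Presentations exist because $\ul X$ has an ample sheaf. Each defines a morphism $\ul X\to\ul V$ for some $V=V^{a,b}$, and the lifts of $(L,s)$ are the morphisms $X\to V_S$ above it. By Lemma \ref{lem:tests}, $F$ induces a bijection
\[F_p:\mathrm{Lift}_X(L,s)\isom\mathrm{Lift}_{F(X)}(L,s).\]
It is compatible with pull-back and with isomorphisms of the data.

Consider the following morphisms of log schemes over $\Z$:
\begin{enumerate}
\item $V\to V'$, inserting zeros among the $u_i$ and the $v_j$;
\item $V\times\P^c\to V'$, given by $(s,\ u\otimes t,\ v\otimes t)$, where $t$ denotes the coordinates of $\P^c$;
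\item $V\times V'\to V''$, given by $\big(ss',\ u\otimes u',\ (su\otimes v',\,v\otimes s'u',\,v\otimes v')\big)$ and the product of the lifts.
\end{enumerate}
Over $T$, each is determined by its underlying morphism, by Lemma \ref{lem:app} (ii). So $F$ carries its base change to $S$ to its base change to $T$.

We show that $F_p$ does not depend on $p$. By (i), it is unchanged when zeros are inserted. By (ii), it is unchanged when $u$ and $v$ are tensored with a generating family of another invertible sheaf. So it suffices to compare $(N,u,v)$ and $(N,u',v')$ with the same $N$. On $\ul X\times\P^1$, the pull-back of $(L,s)$ has the presentation
\[q=\big(N\boxtimes\cO(1),\ (t_0u,t_1u'),\ (t_0v,t_1v')\big).\]
Apply $F_q$ to the pull-back of a lift $\lambda$. The result is a lift on $F(X)\times\P^1$, and it comes from $F(X)$ by \eqref{eq:push}. So its restrictions to $0$ and $\infty$ agree. These restrictions are the images of $\lambda$ under the two given presentations.

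We have thus obtained canonical bijections on lifts, and they are multiplicative by (iii). For $m\in\Gamma(X,\oM_X)$, the image of $\lambda_m$ identifies the torsor over $m$ with the torsor over a unique $m'\in\Gamma(F(X),\oM_{F(X)})$. These identifications are compatible with $\alpha$, with multiplication, and with pull-back. They define a functorial morphism $\widetilde\cM_X\to\widetilde\cM_{F(X)}$. The same construction for $F^{-1}$ gives its inverse.
\end{proof}

\begin{thm}\label{thm:log}
Let $F:\cC\isom\cD$ be an equivalence of log admissible categories over connected bases $S$, $T$.
\begin{enumerate}
\item There is a unique functorial family of isomorphisms $\ul{F(X)}\isom\ul X$.
\item On the full subcategory of those $X$ for which $X$ and $F(X)$ are globally presented, this family lifts to a functorial family of isomorphisms of log schemes. In particular, if $S$ and $T$ are globally presented, then $S\cong T$.
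\item If all objects of $\cC$ and $\cD$ are globally presented, then $F$ is isomorphic to base change along a unique isomorphism of log schemes $T\isom S$.
\end{enumerate}
\end{thm}

\begin{proof}
Assertion (i) follows from Lemma \ref{lem:tests} and Proposition \ref{prop:under}. For (ii), pass to associated log structures in Proposition \ref{prop:lifts}. This also gives existence in (iii).

For uniqueness, note that two functorial families of isomorphisms $F(X)\isom X$ differ by a functorial family of automorphisms $\psi_X$ of the log schemes $X$. By (i), each $\psi_X$ is the identity on $\ul X$. By Lemma \ref{lem:app} (ii), $\psi_{V_S}$ fixes the lift of $(\cO(D),s)$. Every lift on an object $X$ is a pull-back of such a lift, so $\psi_X$ fixes all lifts. They generate $\cM_X$, so $\psi_X=\id$.
\end{proof}

Theorem \ref{D} is a case of (ii). Assertion (iii) applies, for example, to the category of smooth projective schemes with a relative simple normal crossings divisor over a connected regular base with trivial log structure.

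\appendix
\section{A Lemma on Log Smooth Morphisms}

The following fact about log smooth morphisms is standard. We include a proof of the form used above.

\begin{lem}\label{lem:app}
Let $X\to S$ be log smooth and saturated, and assume that $\ul X\to\ul S$ is smooth.
\begin{enumerate}
\item \'Etale locally, $X$ is strict and smooth over $S\times\Spec\Z[\N^r]$ for some $r$, where the second factor has its toric log structure. The coordinate hyperplanes glue to a relative effective Cartier divisor $E\subset\ul X$ with reduced geometric fibers. The morphism $X\to S$ is strict exactly on the complement of $E$.
\item Let $m$ be a germ of $\cM_X$ such that $\alpha(m)$ has nonzero germ on the fiber. Then $m$ is a unit times a monomial in the $r$ coordinates, and $m$ is determined by $\alpha(m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P\to Q$ be the homomorphism of stalks of $\oM$ at a geometric point of $X$. It is local, integral and saturated. So it is injective, and $Q^{\mathrm{gp}}/P^{\mathrm{gp}}$ is torsion-free \cite{Tsuji}. By Kato's criterion with neat charts (\cite[Theorem 3.5]{Kato}, \cite[Theorem IV.3.3.1]{Ogus}), $X$ is \'etale locally strict and smooth over
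\[S\times_{\Spec\Z[P]}\Spec\Z[Q].\]
Our point maps to the vertex of the geometric fiber $\Spec k[Q]/(P^+)$, where $P^+=P\setminus\{0\}$.

This fiber is regular at the vertex, so the graded ring $k[Q]/(P^+)$ is a domain. Hence $Q_0=Q\setminus(P^++Q)$ is a face of $Q$, and the ring is $k[Q_0]$. Regularity gives $Q_0\cong\N^r$.

Every element of $Q$ has the form $p+q$ with $p\in P$ and $q\in Q_0$. Suppose that $p+q=p'+q'$. By integrality, $q=p_1+q''$ and $q'=p_2+q''$ for some $p_1,p_2\in P$ and $q''\in Q$. The definition of $Q_0$ forces $p_1=p_2=0$, so $q=q'$. Thus $Q=P\oplus\N^r$.

The face $Q_0$ is intrinsic, so the coordinates are determined up to units and order. This proves (i). For (ii), a germ with nonzero component in $P$ has image zero on the fiber. On units times monomials, $\alpha$ is injective.
\end{proof}

\end{document}
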